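\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Dec}{Dec}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{pon}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

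\title{Tierney's theorem without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric 2-groups are the model for abelian categories in dimension 2. Dupont asked which categories have braided 2-groups, or arbitrary 2-groups, as their model. Braided 2-groups are the simply connected 3-types, so in unbounded dimension the first question becomes: which $\infty$-categories are to simply connected spaces what the abelian ones are to connective spectra?

I show that two quite different answers coincide. The first is axiomatic: the pointed, Barr-exact, Postnikov complete $\infty$-categories with finite colimits whose \emph{discrete objects} form an abelian category. The second is a construction: the coalgebras for a comonad on a complete abelian $\infty$-category, where the comonad preserves zero and geometric realisations and has a 2-connective counit. After a normalisation the comonad is unique.

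This follows from a Koszul duality theorem for all complete exact Mal'cev $\infty$-categories, the class which is modelled on arbitrary 2-groups. It needs no operad, tensor product or generators. It contains the descent theorems of Ching--Harper for structured ring spectra and of Blomquist--Harper for spaces, and it supplies their converse.
\end{abstract}

\section*{Introduction}

\subsection*{Three kinds of 2-groups}

Tierney's theorem says that an ordinary category is abelian if and only if it is additive and exact in the sense of Barr \cite{Barr}. Mathieu Dupont \cite{Dupont} developed abelian categories in dimension 2, with symmetric 2-groups in the place of abelian groups, and he listed some open questions. One asks for a 2-dimensional Tierney theorem. Another asks for the classes of categories which are modelled on arbitrary 2-groups and on braided 2-groups.

Germ\'an Stefanich \cite{Stefanich} has since proved Tierney's theorem in every dimension. In dimension $\infty$ it says that the additive exact $\infty$-categories are the connective parts of t-structures on stable $\infty$-categories. We call them \emph{abelian}. Our subject is the other question. There exactness survives, and the three kinds of 2-groups differ by what is left of additivity. (In the second column, the homotopy groups are renumbered so that the lowest one is $\pi_0$.)

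\begin{center}
\begin{tabular}{@{}lllc@{}}
\toprule
dimension 2 & dimension $\infty$ & discrete objects & additive\\
\midrule
2-groups & pointed connected spaces & groups & no\\
braided 2-groups & pointed simply connected spaces & abelian groups & no\\
symmetric 2-groups & connective spectra & abelian groups & yes\\
\bottomrule
\end{tabular}
\end{center}

The table suggests axioms. For the first row we ask for an exact category whose discrete objects form a semi-abelian category, or just a Mal'cev category. For the second row we ask that they form an abelian category. We will see that these weak axioms are enough to reduce the second row to the third.

Such a reduction has to take place in dimension $\infty$. In dimension 2, the reflection from braided to symmetric 2-groups loses information: it inverts the functor from the free braided 2-group on one object, whose $\pi_1$ is $\mathbb{Z}$, to the free symmetric one, whose $\pi_1$ is $\mathbb{Z}/2$.

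\subsection*{Exactness and coalgebras}

In an exact $\infty$-category there is a notion of \emph{$k$-connective} arrow. For spaces it means that the fibres are $(k-1)$-connected. The 0-connective arrows are called \emph{covers}. We say \emph{complete} for Postnikov complete. The first main result is Theorem \ref{tierney}.

\begin{thmintro}
For an $\infty$-category $\C$, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ is pointed, exact and complete, it has finite colimits, and its discrete objects form an abelian category;
\item $\C$ is equivalent to the $\infty$-category of coalgebras for a comonad $K$ on a complete abelian $\infty$-category $\A$, where $K$ preserves the zero object and geometric realisations and has a 2-connective counit.
\end{enumerate}
We can moreover require the counit to be $(2j+1)$-connective on $j$-connective objects, for all $j$. The pair $(\A,K)$ is then determined by $\C$: $\A$ consists of the connective spectrum objects of $\C$, and $K=\Sigma^\infty\Omega^\infty$.
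\end{thmintro}

The additive categories are those for which this unique comonad is the identity. Condition 1 holds for the simply connected objects of \emph{any} pointed complete exact $\infty$-category with finite colimits (Corollary \ref{simply}).

We deduce Theorem A from a duality which belongs to the first row of the table (Theorem \ref{duality}). A \emph{complete Mal'cev} $\infty$-category is a complete exact one whose discrete objects form a Mal'cev category.

\begin{thmintro}
For an adjunction $L\dashv R\colon\D\to\C$ between $\infty$-categories, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ and $\D$ are complete Mal'cev, $R$ preserves and reflects covers, and the unit is 1-connective;
\item $\C$ is complete Mal'cev, $R$ is monadic, $RL$ preserves geometric realisations, and the unit is 1-connective;
\item $\D$ is complete Mal'cev, $L$ is comonadic, $LR$ preserves geometric realisations, and the counit is 2-connective.
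\end{enumerate}
\end{thmintro}

Thus a monad with 1-connective unit and a comonad with 2-connective counit are two descriptions of the same thing. The numbers cannot be lowered. For extension of scalars from connective $\mathbb{Z}$-modules to connective $\mathbb{F}_p$-modules, the unit is 0-connective and the counit is 1-connective, but $L$ kills $\mathbb{Q}$.

Several important cases of the implication $1\Rightarrow3$ are known. The prototype is Daniel Quillen's rational homotopy theory \cite{Quillen}. Michael Ching and John Harper \cite{CH2} treated connected algebras over an operad of spectra, which is the connected case of a conjecture of Francis and Gaitsgory \cite{FG}. Jacobson Blomquist and Harper \cite{BH} treated the stabilisation of simply connected spaces. For operads, Gijs Heuts \cite{Heuts} has a duality with completeness conditions in the place of connectivity, which is not a case of Theorem B. Stefan Schwede \cite{Schwede} identified the stabilisation of an algebraic theory, and William Balderrama and Piotr Pstr\k{a}gowski \cite{BP1,BP2} study the models of a Mal'cev theory through a tower of square-zero extensions.

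To my knowledge, two things are new here. Descent follows from exactness alone. Conversely, coalgebras form an exact category, although the comonad is not assumed to preserve any limit.

\subsection*{Cubes}

Both directions rest on the fact that a functor which preserves geometric realisations is automatically close to preserving limits (Theorem \ref{weights}). Give to each direction $i$ of a cube a number $m_i\geq 0$. The cube has \emph{weight} $m$ if each face is cartesian up to the sum of the numbers of its directions.

\begin{thmintro}
A functor between complete Mal'cev $\infty$-categories which preserves geometric realisations preserves the cubes of weight $m$, for every $m$.
\end{thmintro}

Estimates for cubes go back to Thomas Goodwillie \cite{Goodwillie}, and estimates which are uniform over all faces to Bj{\o}rn Dundas \cite{Dundas}. See also \cite{Eldred} for the analyticity of functors of spaces which preserve realisations. The plan of controlling a cobar construction by its codegeneracy cubes is taken from \cite{CH2,BH}. In those works the estimates come from Blakers--Massey theorems, which are proved using cells. Here we use only \v{C}ech nerves, and the excision theorem that we need is a corollary.

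\subsection*{Open questions}

\begin{enumerate}
\item Our results reach dimension 2 by truncation. They apply to the 2-dimensional varieties with Mal'cev discrete objects (Subsection \ref{varieties}). I do not know whether every pointed exact $\Gpd$-category with finite colimits and abelian discrete objects is the truncation of a category as in Theorem A.
\item Is there a form of Theorem B for 0-connective units, with nilpotence conditions as in \cite{Heuts}?
\end{enumerate}

\subsection*{Warning}

From now on ``category'' means $\infty$-category, and all limits and colimits are meant in that sense \cite{HTT}. A \emph{realisation} $|Y|$ is the colimit of a simplicial object, and $\Tot Z$ is the limit of a cosimplicial object. A conservative functor \emph{creates} a kind of (co)limit if every diagram whose image has such a (co)limit has one too, which is preserved. To form sheaves on a large category we pass to a larger universe.

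\section{Mal'cev categories in dimension $\infty$}

\begin{quote}{\it
After recalling exact categories and cubes, we show that the Mal'cev property of the discrete objects controls the split epimorphisms of the whole category. We deduce that realisations exist and commute with pullbacks along covers.}
\end{quote}

\subsection{Exact categories}

We follow Stefanich \cite[Section 2]{Stefanich}.

\begin{df}
A category with finite limits is \emph{regular} if the \v{C}ech nerve of every arrow has a realisation, and these realisations are stable under base change. A \emph{cover} is an arrow whose codomain is the realisation of its \v{C}ech nerve. A regular category is \emph{exact} if every groupoid object is the \v{C}ech nerve of an arrow.

For $k<0$ every arrow is \emph{$k$-connective}. For $k\geq0$, an arrow is \emph{$k$-connective} if it is a cover and its diagonal is $(k-1)$-connective. An object $X$ is $k$-connective if $X\to1$ is.
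\end{df}

A regular category $\C$ is a full subcategory of the $\infty$-topos $\Sh(\C)$ of sheaves for the topology generated by the covers. The inclusion preserves limits, and it preserves and reflects covers. So the following facts, which are standard in an $\infty$-topos \cite[Section 6.5.1]{HTT}, hold in $\C$.
\begin{itemize}
\item[(C1)] The $k$-connective arrows are stable under composition and base change. We can test $k$-connectivity after base change along a cover.
\item[(C2)] If $gf$ is $k$-connective and $f$ is $(k-1)$-connective, then $g$ is $k$-connective.
\item[(C3)] If $gf$ is $k$-connective and $g$ is $(k+1)$-connective, then $f$ is $k$-connective.
\end{itemize}
In an $\infty$-topos, the $(k+1)$-connective arrows and the $k$-truncated arrows form a factorisation system, for each $k\geq-2$.

\begin{lemm}\label{trunc}
If $\C$ is exact, these factorisation systems on $\Sh(\C)$ restrict to $\C$.
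\end{lemm}

\begin{proof}
Let $X\to I\to Z$ be the factorisation of an arrow of $\C$. If $k=-2$, then $I\simeq Z$. If $k\geq-1$, then $X\to X\times_IX\to X\times_ZX$ is the factorisation of the diagonal for $k-1$. By induction $X\times_IX$ lies in $\C$. So the \v{C}ech nerve of the cover $X\to I$ is a groupoid object of $\C$, and $I$ lies in $\C$ by exactness.
\end{proof}

In particular an exact category has truncation functors $\tau_k$, and $X\to\tau_kX$ is $(k+1)$-connective. We write $\pi_0$ for $\tau_0$, and $\Dis(\C)$ for the ordinary exact category of discrete objects. A functor which preserves finite limits and covers commutes with the $\tau_k$.

\begin{df}
A tower $\cdots\to Z_1\to Z_0$ is \emph{Cauchy} if the connectivity of $Z_{n+1}\to Z_n$ tends to infinity. A cone $(Z\to Z_n)$ on it is \emph{convergent} if the connectivity of $Z\to Z_n$ tends to infinity. An exact category is \emph{complete} if every Cauchy tower has a convergent cone, and every convergent cone is a limit.
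\end{df}

Each $\tau_k$ makes a Cauchy tower eventually constant, so this is the usual Postnikov completeness: the category is the limit of its categories of $k$-truncated objects. We use three immediate consequences.
\begin{itemize}
\item An arrow which is $k$-connective for all $k$ is an equivalence.
\item If $Z_{j+1}\to Z_j$ is $k$-connective for all $j\geq n$ in a Cauchy tower, so is $\lim Z_j\to Z_n$.
\item A functor between complete exact categories which preserves $k$-connective arrows for all $k$ preserves limits of Cauchy towers.
\end{itemize}

\subsection{Cubes}

For a finite set $S$, an \emph{$S$-cube} is a functor $X$ on the order of subsets of $S$. Its \emph{faces in the directions $T\subseteq S$} are the $T$-cubes $V\mapsto X(U\cup V)$, where $U\subseteq S\setminus T$. We set $\partial X=\lim_{V\neq\emptyset}X(V)$, and we denote by $\gamma(X)\colon X(\emptyset)\to\partial X$ the comparison arrow. For $S\neq\emptyset$, the cube is \emph{$k$-cartesian} if $\gamma(X)$ is $k$-connective.

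If we choose a direction $i\in S$, then $X$ becomes an arrow $X'\to X''$ of $(S\setminus i)$-cubes, and
\begin{equation}\label{boundary}
\partial X\simeq X''(\emptyset)\times_{\partial X''}\partial X'.
\end{equation}
So we can speak of $k$-cartesian arrows of cubes. The usual rules \cite[Section 1]{Goodwillie} hold in any regular category.
\begin{itemize}
\item[(G1)] If $X'\to X''$ and $X''$ are $k$-cartesian, then $X'$ is $k$-cartesian.
\item[(G2)] The $k$-cartesian arrows are stable under composition and base change.
\item[(G3)] A section of a $(k+1)$-cartesian arrow is $k$-cartesian.
\end{itemize}
Indeed, by \eqref{boundary}, $\gamma(X')$ is $\gamma(X'\to X'')$ followed by a base change of $\gamma(X'')$. For composable arrows of cubes, $\gamma(vu)$ is $\gamma(u)$ followed by a base change of $\gamma(v)$. If $u'$ is a base change of $u$, then $\gamma(u')$ is a base change of $\gamma(u)$. Now apply (C1) and (C3).

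\subsection{The Mal'cev property}

A \emph{relation} is a monomorphism $\rho\to X\times Y$. It is \emph{difunctional} if, for all $x,x'\colon Z\to X$ and $y,y'\colon Z\to Y$, the conditions $x\rho y$, $x'\rho y$ and $x'\rho y'$ imply $x\rho y'$. An ordinary category is Mal'cev when all its relations are difunctional. This holds for semi-abelian categories, and in particular for abelian ones \cite{BB}.

\begin{pon}\label{malcev}
For an exact category $\C$ the following conditions are equivalent. We then call $\C$ a \emph{Mal'cev category}.
\begin{enumerate}
\item Every relation in $\Dis(\C)$ is difunctional.
\item Every relation in $\C$ is difunctional.
\item For each object $B$, every relation in $\C/B$ is difunctional.
\end{enumerate}
\end{pon}

\begin{proof}
{\it 1 $\Rightarrow$ 2.} Every subobject of $X\times Y$ is the inverse image of a subobject of $\pi_0(X\times Y)\simeq\pi_0X\times\pi_0Y$.

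{\it 2 $\Rightarrow$ 3.} Let $\rho\to X\times_BY$ be a monomorphism. Let $x,x',y,y'$ be arrows over $B$ with domain $Z$, such that $x\rho y$, $x'\rho y$ and $x'\rho y'$. Let $\sigma$ be the image of
\[
Z\times_B\rho\longrightarrow(Z\times_BX)\times(Z\times_BY).
\]
The sections $(1,x)$, $(1,x')$, $(1,y)$, $(1,y')$ satisfy the same three conditions for $\sigma$, so $(1,x)\,\sigma\,(1,y')$. This gives a cover $c\colon Z'\to Z$ and an arrow $(\tilde c,r)\colon Z'\to Z\times_B\rho$ such that $(\tilde c,r_X)\simeq(1,x)c$ and $(\tilde c,r_Y)\simeq(1,y')c$.

If $s$ is a section of an arrow $p$ and $u$ factors through $s$, then $u\simeq spu$ over the codomain of $p$. Therefore $r_X\simeq x\tilde c$ and $r_Y\simeq y'\tilde c$ over $B$. So $(x,y')\tilde c$ factors through $\rho$. Since $\tilde c\simeq c$ is a cover, we have $x\rho y'$.

{\it 3 $\Rightarrow$ 1.} Take $B=1$.
\end{proof}

For ordinary categories and $k=0$, the next lemma is a well-known form of the Mal'cev property, due to Dominique Bourn; see \cite{EGV}.

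\begin{lemm}[Split lemma]\label{split}
Let $S\neq\emptyset$ and $k\geq0$. In a Mal'cev category, a split epimorphism between $k$-cartesian $S$-cubes is $k$-cartesian.
\end{lemm}

\begin{proof}
By \eqref{boundary}, it suffices to consider two $k$-connective arrows $f'\colon A'\to B'$ and $f\colon A\to B$, and a morphism $(p,q)\colon f'\to f$ with a section $(s,t)$. We must show that $g\colon A'\to A\times_BB'$ is $k$-connective.

Let $\rho$ be the image of $g$, which is a relation in $\C/B$. Put $Z=A\times_BA'$, with projections $a$ and $a'$ and structure arrow $b\colon Z\to B$. The arrow $gs$ is the base change of $t$, so every arrow $Z\to A$ over $B$ is related to $tb$. We thus have
\[
a\,\rho\,tb,\qquad pa'\,\rho\,tb,\qquad pa'\,\rho\,f'a'.
\]
By Proposition \ref{malcev}, $a\,\rho\,f'a'$. But $(a,f'a')\colon Z\to A\times_BB'$ is a base change of the cover $f'$. So $\rho$ is the whole of $A\times_BB'$, and $g$ is a cover.

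Now let $k\geq1$. There is an induced split epimorphism from the diagonal of $f'$ to the diagonal of $f$. Its comparison arrow
\[
A'\longrightarrow A\times_{A\times_BA}(A'\times_{B'}A')\simeq A'\times_{A\times_BB'}A'
\]
is the diagonal of $g$. It is $(k-1)$-connective by induction on $k$.
\end{proof}

\subsection{Realisations}

A morphism $E\to B$ of simplicial objects is a \emph{Kan fibration} if the arrows $E_n\to B_n\times_{B(\Lambda^n_i)}E(\Lambda^n_i)$ are covers, for $n\geq1$ and $0\leq i\leq n$. We use the following theorem of Jacob Lurie \cite[Section A.5.4]{SAG}: \emph{in a hypercomplete $\infty$-topos, realisation preserves pullbacks along Kan fibrations.} The proof of the next lemma is the one of Everaert, Goedecke and Van der Linden \cite{EGV} in dimension 1.

\begin{lemm}\label{kan}
In a Mal'cev category, a levelwise cover $p\colon E\to B$ of simplicial objects is a Kan fibration.
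\end{lemm}

\begin{proof}
For a finite linear order $\Lambda$ and $\emptyset\neq I\subseteq\Lambda$, let $p(\Lambda,I)$ be the arrow of $(\Lambda\setminus I)$-cubes given by $J\mapsto\big(E(\Lambda\setminus J)\to B(\Lambda\setminus J)\big)$. The Kan condition says that $p([n],\{i\})$ is 0-cartesian. We show that every $p(\Lambda,I)$ is 0-cartesian, by induction on the size of $\Lambda\setminus I$.

For $I=\Lambda$ this is the hypothesis. Otherwise choose $v\notin I$ adjacent to some $u\in I$. In the direction $v$, the cube $p(\Lambda,I)$ is an arrow $p(\Lambda,I\cup v)\to p(\Lambda\setminus v,I)$. The degeneracies which identify $v$ with $u$ form a section of it, so the split lemma applies.
\end{proof}

We denote by $\Dec Y$ the d\'ecalage of a simplicial object $Y$, with $(\Dec Y)_j=Y_{j+1}$. It is a split simplicial object with realisation $Y_0$. The omitted faces form a levelwise split epimorphism $\Dec Y\to Y$. For models of a Mal'cev theory, points 1 and 2 below are in \cite{BP1}.

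\begin{pon}\label{real}
Let $\D$ be a complete Mal'cev category.
\begin{enumerate}
\item Every simplicial object of $\D$ has a realisation.
\item Realisation preserves pullbacks along levelwise covers.
\item If a simplicial morphism is $(k-j)$-connective in each degree $j$, its realisation is $k$-connective.
\item If a functor $R$ from $\D$ to a complete Mal'cev category preserves finite limits and covers, it preserves realisations.
\end{enumerate}
\end{pon}

\begin{proof}
Every object of $\D$ is a limit of truncated objects. So $\D$ lies in the hypercompletion $\X$ of $\Sh(\D)$. Let us first compute realisations in $\X$. Then point 2 follows from Lemma \ref{kan} and Lurie's theorem. Point 3 holds in any $\infty$-topos: by the semi-simplicial skeletal filtration, $|f|$ is a countable composite of pushouts of the pushout-products of $f_j$ with $\partial\Delta^j\to\Delta^j$, and this pushout-product raises connectivity by $j$.

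For points 1 to 3 it remains to show that $|Y|$ lies in $\D$, for each simplicial object $Y$ of $\D$. Put $Y^\flat=Y_0\times_Y\Dec Y$, where $Y_0$ is constant. This is a simplicial object of $\D$, and point 2 gives
\begin{equation}\label{flat}
|Y^\flat|\simeq Y_0\times_{|Y|}Y_0.
\end{equation}
Let $|Y|\to Z$ be an arrow with $Z$ in $\D$. Factor it as a $(k+1)$-connective arrow $|Y|\to I$ followed by a $k$-truncated one. We claim that $I$ lies in $\D$. This is clear for $k=-2$. For $k\geq-1$, the factorisation of $|Y^\flat|\to Y_0\times_ZY_0$ for $k-1$ passes through $Y_0\times_IY_0$. This object lies in $\D$ by induction, and $Y_0\to I$ is a cover. So $I$ lies in $\D$ by exactness.

Taking $Z=1$, we see that the objects $\tau_k|Y|$ form a Cauchy tower in $\D$. By (C3), the arrow from $|Y|$ to its limit is $k$-connective for all $k$. It is thus an equivalence in $\X$.

For point 4, we show by induction on $k$ that $\theta_Y\colon|RY|\to R|Y|$ is $k$-connective for all $Y$. The object $RY_0$ covers both sides, so $\theta_Y$ is a cover. By \eqref{flat}, $\theta_{Y^\flat}$ is the base change of the diagonal of $\theta_Y$ along the cover $RY_0\times_{R|Y|}RY_0\to|RY|\times_{R|Y|}|RY|$. This gives the inductive step.
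\end{proof}

\begin{lemm}\label{create}
Let $(U_i\colon\mathcal{E}\to\D_i)$ be a jointly conservative family of functors to complete exact categories. Assume that it creates finite limits, limits of towers and realisations of groupoid objects. Then $\mathcal{E}$ is complete and exact, and an arrow is $k$-connective if and only if all its images are. If the $\D_i$ are Mal'cev, so is $\mathcal{E}$.
\end{lemm}

\begin{proof}
Regularity, exactness, being a cover and being difunctional all say that certain comparison arrows, built from finite limits and realisations of groupoid objects, are equivalences. So they can be tested with the $U_i$. The same then holds for connectivity, and completeness follows.
\end{proof}

In particular the diagrams of a given shape in a complete Mal'cev category form a complete Mal'cev category, in which connectivity is tested pointwise.

\section{Weighted cubes}

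\begin{quote}{\it
We prove that a functor which preserves realisations preserves the weights of cubes. We deduce that it also preserves a large class of totalisations.}
\end{quote}

\subsection{Preservation of weights}

\begin{df}
Let $m=(m_i)_{i\in S}$ be a family of integers $m_i\geq0$, and put $m(T)=\sum_{i\in T}m_i$. An $S$-cube \emph{has weight $m$} if, for each $\emptyset\neq T\subseteq S$, its faces in the directions $T$ are $m(T)$-cartesian. If all the $m_i$ are equal to $a$, we say that it has weight $a$.
\end{df}

\begin{lemm}\label{realcube}
Let $Y$ be a simplicial $S$-cube in a complete Mal'cev category, with $S\neq\emptyset$. Assume that $Y_j$ is $(c-j)$-cartesian for each $j$, and that its proper faces of positive dimension are 0-cartesian. Then $|Y|$ is $c$-cartesian.
\end{lemm}

\begin{proof}
The hypothesis on the faces implies that $|\partial Y|\simeq\partial|Y|$. This is trivial if $S$ has one element. In general it follows by induction from \eqref{boundary} and Proposition \ref{real}(2), because $\gamma(Y'')$ is a levelwise cover. So $\gamma(|Y|)$ is the realisation of $\gamma(Y)$, and Proposition \ref{real}(3) applies.
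\end{proof}

We allow the functor itself to take cubes as values. Theorem C is the case $P=\emptyset$.

\begin{thm}\label{weights}
Let $\C$ be regular and $\D$ be complete Mal'cev. Let $F$ be a functor from $\C$ to the category of $P$-cubes in $\D$, which preserves realisations and whose values have weight $m'$. If $X$ is an $S$-cube of weight $m$ in $\C$, then the $(S\sqcup P)$-cube $F(X)$ has weight $(m,m')$.
\end{thm}

\begin{proof}
We argue for all $F$ and $X$ together, by induction on $d=|S|+|P|$ and, for fixed $d$, on $m(S)$. The case $S=\emptyset$ is the hypothesis. A face of $F(X)$ is obtained by applying a face of $F$ to a face of $X$. So the proper faces satisfy their estimates, and it remains to show that $F(X)$ is $c$-cartesian, where $c=m(S)+m'(P)$. For the same reason, the proper faces of positive dimension of $F(\tilde X)$ are 0-cartesian for every $S$-cube $\tilde X$ of weight 0.

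Choose $i\in S$, with $m_i\geq1$ if possible, and write $X$ as an arrow $X'\to X''$ in the direction $i$. Its components are covers. Let $N$ be its \v{C}ech nerve, so that $N_0=X'$ and $|N|\simeq X''$. Each face arrow $N_{j+1}\to N_j$ is a base change of $X'\to X''$. By (G2), any composite of face arrows is $(m_i+m(T))$-cartesian on the faces in the directions $T\subseteq S\setminus i$. By (G1), each $N_j$ has the weight $m$ restricted to $S\setminus i$. So these composites are $S$-cubes of weight $m$.

{\it Case $m(S)=0$.} The cube $X$ is the realisation of $\Dec N\to N$. Hence $F(X)$ is the realisation of the cubes $Y_j=F(N_{j+1}\to N_j)$, each of which is a split epimorphism in the direction $i$. If $d=1$, then $c=0$ and $Y_j$ is a cover. If $d\geq2$, the cubes $F(N_{j+1})$ and $F(N_j)$ are $c$-cartesian by induction on $d$, so $Y_j$ is $c$-cartesian by the split lemma. Lemma \ref{realcube} shows that $F(X)$ is $c$-cartesian.

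{\it Case $m_i\geq1$.} The cube $X$ is the realisation of the degeneracy $X'\to N$, where $X'$ is constant. Hence $F(X)$ is the realisation of the cubes $Y_j=F(X'\to N_j)$. The arrow $X'\to N_j$ is a section of a composite of face arrows. By (G3), it has the weight obtained from $m$ by lowering $m_i$ by 1. By induction on $m(S)$, each $Y_j$ is $(c-1)$-cartesian. Moreover $Y_0$ is cartesian, because it is an identity in the direction $i$. So $Y_j$ is $(c-j)$-cartesian for all $j$, and Lemma \ref{realcube} applies again.
\end{proof}

For $|S|=1$ and $P=\emptyset$, the theorem says that $F$ preserves $k$-connective arrows.

The next corollary is the form taken here by higher homotopy excision, which was proved for spaces in \cite{Goodwillie} and for algebras over an operad in \cite{CH1}. For two covers it is the analogue of a theorem of Carboni, Kelly and Pedicchio \cite{CKP}.

\begin{coro}\label{excision}
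Let $(A\to B_i)_{i\in S}$ be a finite non-empty family of arrows in a complete Mal'cev category with pushouts, where $A\to B_i$ is $k_i$-connective and $k_i\geq0$. The cube of iterated pushouts of this family is $(\sum k_i)$-cartesian.
\end{coro}

\begin{proof}
Let $F$ be the colimit functor on diagrams of the shape of the given family. Let $X(T)$ be the diagram whose $i$-th arrow is $A\to B_i$ for $i\in T$, and $1_A$ otherwise. The edges of $X$ in the direction $i$ are $k_i$-connective. Its faces of dimension at least 2 are cartesian, since at each vertex of the diagram they are constant in some direction. So $X$ has weight $(k_i)$, and $F(X)$ is the cube of pushouts.
\end{proof}

\subsection{Tame cosimplicial objects}

Let $Z$ be a cosimplicial object. Its \emph{$n$-th codegeneracy cube} has one direction for each pair of consecutive elements of $[n]$. It sends a set $G$ of such pairs to $Z([n]/G)$, where each pair of $G$ is collapsed to a point.

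The limit $\Tot_nZ$ of $Z$ over $\Delta_{\leq n}$ is also the limit of the objects $Z(U)$, for $\emptyset\neq U\subseteq[n]$ \cite[Lemma 1.2.4.17]{HA}. We denote by $\tilde Z_n$ the resulting cartesian $(n+1)$-cube, whose initial vertex is $\Tot_nZ$. The object $\Tot Z$ is the limit of the tower $(\Tot_nZ)$.

\begin{df}
A cosimplicial object is \emph{tame} if its codegeneracy cubes have weight 2.
\end{df}

\begin{pon}\label{tame}
Let $Z$ be a tame cosimplicial object in a complete Mal'cev category $\D$.
\begin{enumerate}
\item The cubes $\tilde Z_n$ have weight 1. The limit $\Tot Z$ exists, and $\Tot Z\to\Tot_nZ$ is $(n+1)$-connective.
\item If a functor $F$ from $\D$ to a complete Mal'cev category preserves realisations, then $FZ$ is tame and $F(\Tot Z)\simeq\Tot FZ$.
\item If $Z_\bullet$ is a simplicial object of tame cosimplicial objects of $\D$, then $|\Tot Z_\bullet|\simeq\Tot|Z_\bullet|$.
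\end{enumerate}
\end{pon}

\begin{proof}
{\it 1.} Let $\Lambda$ be a finite linear order and $T$ be a proper subset of it. Let $G$ be a set of pairs of consecutive elements of $\Lambda$ which are disjoint from $T$. Consider the $(T\sqcup G)$-cube
\[
M(\Lambda,T,G)\colon\ (T',G')\longmapsto Z\big(((\Lambda\setminus T)\cup T')/G'\big).
\]
We show, by induction on $|T|$, that it is $(|T|+2|G|)$-cartesian when $T\sqcup G\neq\emptyset$.

If $T=\emptyset$, it is a face of a codegeneracy cube. Otherwise choose $v\in T$ adjacent to some $u\notin T$. In the direction $v$, our cube is an arrow $s$ with codomain $M(\Lambda,T\setminus v,G)$. In the direction $uv$, the cube $M(\Lambda,T\setminus v,G\cup\{uv\})$ is an arrow $p$ with this same cube as domain. Inserting $v$ and then identifying it with $u$ is an isomorphism of linear orders, so $ps$ is an equivalence. By induction $p$ is $(|T|+2|G|+1)$-cartesian. So $s$ is $(|T|+2|G|)$-cartesian, by (G3).

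Taking $G=\emptyset$, we get the required estimate for the faces of $\tilde Z_n$ which avoid the initial vertex. For the face through the initial vertex in the directions $T$, we use descending induction on $T$. If $T=[n]$, the face is cartesian. If $i\notin T$, the face in the directions $T\cup i$ is a $(|T|+1)$-cartesian arrow from our face to a $|T|$-cartesian face, and (G1) applies.

Taking $T=[n-1]$, we see that $\Tot_nZ\to\Tot_{n-1}Z$ is $n$-connective. The rest follows from completeness.

{\it 2.} By Theorem \ref{weights}, $FZ$ is tame and $F\tilde Z_n$ has weight 1. So both arrows in
\[
F(\Tot Z)\longrightarrow F(\Tot_nZ)\longrightarrow\Tot_nFZ
\]
are $(n+1)$-connective. These composites form a convergent cone, which is a limit.

{\it 3.} Apply point 2 to the realisation functor $\Fun(\Delta^{\mathrm{op}},\D)\to\D$.
\end{proof}

\section{Algebras and coalgebras}

\begin{quote}{\it
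We prove Theorem B. Tame cosimplicial objects are used twice: to show that cobar constructions converge, and to build pullbacks of coalgebras.}
\end{quote}

Let $L\dashv R\colon\D\to\C$ be an adjunction, with unit $\eta$ and counit $\varepsilon$. We put $Q=RL$ and $K=LR$. A $K$-coalgebra $Y$ has a cobar construction $RK^\bullet Y$, which is a cosimplicial object of $\C$. Its $n$-th codegeneracy cube is obtained from the underlying object of $Y$ by applying $n$ times the 1-cube of functors $\varepsilon\colon K\to1$, and then applying $R$. The cobar construction of $LX$ is $Q^{\bullet+1}X$.

We use the following formal facts (see \cite{RV} and, dually, \cite[Sections 4.2.3 and 4.7.3]{HA}).
\begin{itemize}
\item[(K1)] If all cobar constructions have totalisations, then $Y\mapsto\Tot RK^\bullet Y$ is right adjoint to the comparison functor $\C\to\Coalg_K(\D)$. The unit is $X\to\Tot Q^{\bullet+1}X$. The counit at $Y$ is an equivalence if $L$ preserves $\Tot RK^\bullet Y$.
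\item[(K2)] If $L$ is comonadic, then it is conservative and creates colimits. It creates the limit of a diagram if the limit of its image is preserved by all powers of $K$. Moreover $X\simeq\Tot Q^{\bullet+1}X$ for all $X$.
\end{itemize}

\subsection{Descent}

\begin{pon}\label{descent}
Assume that $\C$ and $\D$ are complete Mal'cev, that $R$ preserves and reflects covers, and that $\eta$ is 1-connective. Then $R$ preserves realisations, $\varepsilon$ is 2-connective, and $L$ is comonadic.
\end{pon}

\begin{proof}
By Proposition \ref{real}(4), $R$ preserves realisations. So do $L$, $K$ and $Q$. Since $R$ preserves diagonals, it preserves and reflects $k$-connective arrows. The arrow $R\varepsilon$ is a retraction of $\eta R$, so it is 2-connective by (C2). Hence $\varepsilon$ is 2-connective.

Applying Theorem \ref{weights} repeatedly to $\varepsilon$, and then to $R$, we see that every cobar construction is tame. By Proposition \ref{tame}, its totalisation exists and is preserved by $L$.

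Next, $X\to\Tot_nQ^{\bullet+1}X$ is the comparison arrow of the cube obtained from $X$ by applying $n+1$ times the 1-cube of functors $\eta\colon1\to Q$. This cube has weight 1 by Theorem \ref{weights}, so the arrow is $(n+1)$-connective. Therefore $X\simeq\Tot Q^{\bullet+1}X$, and (K1) gives the conclusion.
\end{proof}

\subsection{Exactness of categories of coalgebras}

In the next proposition, we do not assume that $\C$ has any limits.

\begin{pon}\label{coalg}
Assume that $\D$ is complete Mal'cev, that $L$ is comonadic, that $K$ preserves realisations, and that $\varepsilon$ is 2-connective. Then:
\begin{enumerate}
\item $\C$ is complete Mal'cev;
\item $L$ preserves and reflects $k$-connective arrows, for all $k$;
\item $R$ preserves and reflects covers, and $\eta$ is 1-connective;
\item $R$ restricts to an equivalence $\Dis(\D)\simeq\Dis(\C)$.
\end{enumerate}
\end{pon}

\begin{proof}
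By (K2) and Proposition \ref{real}, $\C$ has realisations. Let us call an arrow $f$ of $\C$ an \emph{$L$-cover} if $Lf$ is a cover.

{\it Pullbacks along $L$-covers.} Let $Y_1\to Y_0,\ \ldots,\ Y_q\to Y_0$ be arrows of $\C$ which are all $L$-covers, except perhaps the last one. Put
\[
V^p=K^pLY_1\times_{K^pLY_0}\cdots\times_{K^pLY_0}K^pLY_q,\qquad W^p=RV^p.
\]
As $R$ preserves limits, $W^p$ is the fibre product of the objects $Q^{p+1}Y_\alpha$ over $Q^{p+1}Y_0$. So the $W^p$ form a cosimplicial object $W$.

Let us show that $LW$ is tame. Fix $n$, and let $E_\alpha$ be the cube obtained from $LY_\alpha$ by applying $\varepsilon$ $n$ times. By Theorem \ref{weights}, $E_\alpha$ has weight 2, and $E_\alpha\to E_0$ has weight $(2,\ldots,2,0)$ for $1\leq\alpha<q$. By (G2) and (G1), applied to each face, the fibre product $E$ of $E_1,\ldots,E_q$ over $E_0$ has weight 2. The $n$-th codegeneracy cube of $LW$ is $KE$, which has weight 2 by Theorem \ref{weights}.

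By Proposition \ref{tame}, $\Tot LW$ exists and is preserved by all powers of $K$. By (K2), $P=\Tot W$ exists and
\begin{equation}\label{lp}
LP\simeq\Tot LW.
\end{equation}
Since $Y_\alpha\simeq\Tot Q^{\bullet+1}Y_\alpha$, the object $P$ is the fibre product of the given family. The comparison arrow
\begin{equation}\label{comparison}
LP\longrightarrow LY_1\times_{LY_0}\cdots\times_{LY_0}LY_q=V^0
\end{equation}
is the composite of $\Tot LW\to LW^0=KV^0$ with $\varepsilon$. It is thus 1-connective. In particular, the base change of an $L$-cover along any arrow exists and is an $L$-cover.

{\it These pullbacks commute with realisations.} Let $Y_1\to Y_0\leftarrow Y_2$ be simplicial, where the first arrow is a levelwise $L$-cover. The construction above can be done in each degree. By \eqref{lp} and Proposition \ref{tame}(3), $L|P|\simeq\Tot|LW|$. The arrow $K^pLY_1\to K^pLY_0$ is a levelwise cover, so Proposition \ref{real}(2) gives
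\[
|LW^p|\simeq K|V^p|\simeq K\big(K^pL|Y_1|\times_{K^pL|Y_0|}K^pL|Y_2|\big).
\]
This is the object $LW^p$ of the realised diagram, in which $|Y_1|\to|Y_0|$ is an $L$-cover. By \eqref{lp} again, $L$ inverts the arrow $|P|\to|Y_1|\times_{|Y_0|}|Y_2|$. So this arrow is an equivalence.

{\it $L$-covers are quotients.} Let $f\colon X\to Y$ be an $L$-cover. Its \v{C}ech nerve $N$ exists by the first step, and $LN_j\simeq\Tot LW_j$. Here $LW^p_\bullet$ is the image under $K$ of the \v{C}ech nerve of the cover $K^pLf$. Its realisation is thus $K^{p+1}LY=LQ^{p+1}Y$. By Proposition \ref{tame}(3),
\[
L|N|\simeq\Tot|LW_\bullet|\simeq\Tot LQ^{\bullet+1}Y\simeq LY,
\]
the last cosimplicial object being split. Hence $|N|\simeq Y$.

{\it Subobjects.} For an object $Y$, let $u\colon Y\to R\pi_0LY$ be adjoint to the 1-connective arrow $LY\to\pi_0LY$. This last arrow is $\varepsilon\circ Lu$, so $Lu$ is 1-connective by (C3). For a subobject $J$ of $\pi_0LY$ we can therefore form
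\[
Y|J=Y\times_{R\pi_0LY}RJ.
\]
This is a subobject of $Y$. An arrow $f\colon X\to Y$ factors through it if and only if $\pi_0Lf$ factors through $J$. So the base change of $Y|J$ along any $f$ exists: it is $X|J'$, where $J'$ is the inverse image of $J$.

The three arrows in
\[
L(Y|J)\longrightarrow LY\times_{K\pi_0LY}KJ\longrightarrow KJ\longrightarrow J
\]
are 1-connective. If $J$ is the image of $\pi_0Lf$, then $LX\to J$ is a cover, and so $X\to Y|J$ is an $L$-cover by (C3).

{\it $\C$ is regular.} We have factored every arrow as an $L$-cover followed by a monomorphism $Y|J\to Y$. Arrows of both kinds have base changes of the same kind along every arrow, and $R1$ is terminal. So $\C$ has finite limits. An arrow has the same \v{C}ech nerve as its $L$-cover part, so the realisation of this nerve is $Y|J$, which is stable under base change. Thus $\C$ is regular, and its covers are the $L$-covers.

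{\it $\C$ is exact.} Let $N$ be a groupoid object. The levelwise $L$-cover $\Dec N\to N$ has as base change along $N_0\to N$ the constant simplicial object $N_1$. By the second step, $N_1\simeq N_0\times_{|N|}N_0$. So $N$ is the \v{C}ech nerve of $N_0\to|N|$.

{\it Connectivity.} By Theorem \ref{weights}, $L$ preserves $k$-connective arrows. We show that it reflects them, by induction on $k$. The case $k=0$ is done. Let $k\geq1$, and let $f\colon X\to Y$ be such that $Lf$ is $k$-connective. By induction $f$ is $(k-1)$-connective, so the pullback square of $f$ along itself has weight $k-1$. By Theorem \ref{weights}, the arrow
\[
c\colon L(X\times_YX)\longrightarrow LX\times_{LY}LX
\]
is $(2k-2)$-connective. It is also 1-connective, being a case of \eqref{comparison}. So it is $k$-connective. The diagonal of $Lf$ is $c\circ L\delta$, where $\delta$ is the diagonal of $f$. By (C3), $L\delta$ is $(k-1)$-connective, and by induction so is $\delta$. This proves point 2.

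{\it $\C$ is complete.} The image under $L$ of a Cauchy tower is Cauchy, and its limit is preserved by all powers of $K$. By (K2), the tower has a limit preserved by $L$. This limit cone is convergent by point 2. The arrow from any other convergent cone to it is inverted by $L$, and so is an equivalence.

{\it The remaining points.} The arrow $L\eta$ is a section of $\varepsilon L$. So $\eta$ is 1-connective, by (C3) and point 2. For an arrow $g$ of $\D$, we have $\varepsilon\circ Kg\simeq g\circ\varepsilon$. By (C2) and (C3), $Kg$ is a cover if and only if $g$ is. This proves point 3.

For discrete $A$ we have $\pi_0KA\simeq A$, so $R$ is fully faithful on $\Dis(\D)$. If $Y$ is discrete in $\C$, then $u\colon Y\to R\pi_0LY$ is a 1-connective arrow between discrete objects, and so an equivalence. This proves point 4. Finally $\C$ is Mal'cev by Proposition \ref{malcev}.
\end{proof}

\subsection{Duality}

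\begin{thm}\label{duality}
For an adjunction $L\dashv R\colon\D\to\C$ the following conditions are equivalent. We then call it a \emph{thickening} of $\D$.
\begin{enumerate}
\item $\C$ and $\D$ are complete Mal'cev, $R$ preserves and reflects covers, and $\eta$ is 1-connective.
\item $\C$ is complete Mal'cev, $R$ is monadic, $RL$ preserves realisations, and $\eta$ is 1-connective.
\item $\D$ is complete Mal'cev, $L$ is comonadic, $LR$ preserves realisations, and $\varepsilon$ is 2-connective.
\end{enumerate}
\end{thm}

\begin{proof}
{\it 1 $\Leftrightarrow$ 3.} These are Propositions \ref{descent} and \ref{coalg}.

{\it 1 $\Rightarrow$ 2.} The functor $R$ reflects $k$-connective arrows for all $k$, so it is conservative. It preserves realisations, which exist in $\D$. It is therefore monadic by the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}.

{\it 2 $\Rightarrow$ 1.} The functor $R$ is conservative and creates limits and realisations. So Lemma \ref{create} applies.
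\end{proof}

\section{Categories with abelian discrete objects}

\begin{quote}{\it
We show that a category as in condition 1 of Theorem A is a thickening of its category of connective spectrum objects. The hypothesis on the discrete objects is what makes the first suspension 1-connective.}
\end{quote}

\subsection{Loops and suspension}

Let $\C$ be a pointed complete exact category with finite colimits. We denote by $\C_j$ the full subcategory of $j$-connective objects, so that $\C_0=\C$. These are the objects killed by the left adjoint $\tau_{j-1}$, so $\C_j$ is closed under finite colimits. Suspension and loops give adjunctions $\Sigma\dashv\Omega\colon\C_{j+1}\to\C_j$.

\begin{lemm}\label{loops}
For $j\geq1$, the category $\C_j$ is complete Mal'cev, and $\Omega\colon\C_j\to\C_{j-1}$ identifies with the forgetful functor from the category $\Gp(\C_{j-1})$ of group objects. For $k\geq0$, an arrow is $k$-connective in $\C_j$ if and only if it is $(j+k)$-connective in $\C$.
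\end{lemm}

\begin{proof}
It suffices to treat $j=1$ and to iterate. By exactness, the covers $0\to X$ correspond to the groupoid objects $N$ with $N_0=0$. This says that $\Omega\colon\C_1\to\Gp(\C)$ is an equivalence. The forgetful functor $\Gp(\C)\to\C$ satisfies the hypotheses of Lemma \ref{create}, because realisations of groupoid objects commute with finite products. So $\C_1$ is complete and exact. It is Mal'cev because $\Dis(\C_1)\simeq\Gp(\Dis(\C))$ is.

An arrow $f\colon X\to Y$ of $\C_1$ is a cover in $\C$. The base change of its diagonal along the cover $\Omega Y\to X\times_YX$ is $\Omega f$. So $f$ is $(k+1)$-connective in $\C$ if and only if $\Omega f$ is $k$-connective in $\C$, that is, if and only if $f$ is $k$-connective in $\C_1$.
\end{proof}

\begin{lemm}\label{freud}
Assume that $\Dis(\C)$ is abelian. If $X$ is $j$-connective, with $j\geq0$, then the unit $X\to\Omega\Sigma X$ is $\max(2j,1)$-connective in $\C$.
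\end{lemm}

\begin{proof}
The category $\C$ is Mal'cev. Corollary \ref{excision}, applied to two copies of $X\to0$, gives the estimate $2j$. It remains to get the estimate 1.

{\it The arrow $X+Z\to X\times Z$ is 1-connective.} It is the comparison arrow of the square $H$ formed by the projections between $X+Z$, $X$, $Z$ and $0$. The arrow $H\to\pi_0H$ has 1-connective components. The edges $X+Z\to Z$ and $X\to0$ are split epimorphisms, and $H$ is a split epimorphism from the first edge to the second. By two applications of the split lemma, the 3-cube $H\to\pi_0H$ is 1-cartesian. Now $\pi_0\colon\C\to\Dis(\C)$ preserves coproducts and $\Dis(\C)$ is abelian, so $\pi_0H$ is cartesian. By (G1), $H$ is 1-cartesian.

{\it The unit.} For a finite pointed set $A$, let $X\wedge A$ be the coproduct of one copy of $X$ for each element other than the base point. Applying this to the cofibre sequence of pointed simplicial sets $S^0\to\Delta^1\to S^1$, we get simplicial objects
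\[
X\longrightarrow X\wedge\Delta^1\longrightarrow X\wedge S^1
\]
whose realisation is the cofibre sequence $X\to0\to\Sigma X$. In degree $n$ this sequence is $X\to X+Z_n\to Z_n$, where $Z_n$ is the coproduct of $n$ copies of $X$. Let $P_n$ be the fibre of the second arrow. By Proposition \ref{real}(2), the unit is the realisation of $X\to P$.

The arrow $X\to P_0$ is an equivalence. The arrow $X\to P_n$ is a section of $P_n\to X$, which is a base change of $X+Z_n\to X\times Z_n$. So it is a cover, by (C3). By Proposition \ref{real}(3), the unit is 1-connective.
\end{proof}

\subsection{Stabilisation}

The category of \emph{connective spectrum objects} of $\C$ is the limit
\[
\St(\C)=\lim\big(\cdots\overset{\Omega}\longrightarrow\C_2\overset{\Omega}\longrightarrow\C_1\overset{\Omega}\longrightarrow\C_0\big),
\]
with its projection $\Omega^\infty\colon\St(\C)\to\C$. As $\C$ need not have infinite colimits, we construct the left adjoint from its Postnikov tower.

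\begin{pon}\label{stab}
Assume that $\Dis(\C)$ is abelian. Then $\St(\C)$ is additive, exact and complete. The functor $\Omega^\infty$ has a left adjoint $\Sigma^\infty$, and this adjunction is a thickening. Its counit is $(2j+1)$-connective on $j$-connective objects.
\end{pon}

\begin{proof}
Each functor $\Omega$ is conservative and creates limits and realisations of groupoid objects. So the same holds for $\Omega^\infty$. By Lemma \ref{create}, $\St(\C)$ is complete Mal'cev, and $\Omega^\infty$ preserves and reflects $k$-connective arrows. Moreover $\St(\C)$ is additive: it is a full subcategory, closed under finite products, of the stable category of spectrum objects of $\C$.

Fix $t\geq0$, and write $\mathcal{E}^{\leq t}$ for the $t$-truncated objects of a category $\mathcal{E}$. The functor $\Omega\colon\C_{i+1}^{\leq t}\to\C_i^{\leq t}$ has the left adjoint $\tau_t\Sigma$, with unit $X\to\Omega\Sigma X\to\tau_t\Omega\Sigma X$. Here truncations are taken in $\C_{i+1}$ and in $\C_i$. By Lemmas \ref{loops} and \ref{freud}, the arrow $X\to\Omega\Sigma X$ is $i$-connective in $\C_i$. So for $i\geq t+1$ the unit is a $(t+1)$-connective arrow between $t$-truncated objects, that is, an equivalence. Since $\Omega$ is conservative, it is then an equivalence of categories. Therefore
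\[
\St(\C)^{\leq t}\simeq\C_{t+1}^{\leq t},
\]
and $\Omega^\infty\colon\St(\C)^{\leq t}\to\C$ has a left adjoint $L_t$, with unit $X\to\tau_t\Omega^{t+1}\Sigma^{t+1}X$.

By uniqueness of adjoints, $\tau_tL_{t+1}\simeq L_t$. So the objects $L_tX$ form a Cauchy tower, whose limit $\Sigma^\infty X$ satisfies $\tau_t\Sigma^\infty X\simeq L_tX$. The units give an arrow $\eta\colon X\to\Omega^\infty\Sigma^\infty X$. It induces an equivalence $\mathrm{Map}(\Sigma^\infty X,E)\simeq\mathrm{Map}(X,\Omega^\infty E)$ for truncated $E$. By passing to the limit, this holds for all $E$. So $\Sigma^\infty\dashv\Omega^\infty$.

Let $X$ be $j$-connective and put $k=\max(2j,1)$. By Lemmas \ref{loops} and \ref{freud}, all the arrows $\Omega^i\Sigma^iX\to\Omega^{i+1}\Sigma^{i+1}X$ are $k$-connective in $\C$. So $X\to\Omega^\infty L_kX$ is $k$-connective. Since $\Omega^\infty\Sigma^\infty X\to\Omega^\infty L_kX$ is $(k+1)$-connective, $\eta$ is $k$-connective by (C3). In particular we have a thickening.

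Finally, if $E$ is $j$-connective, then $\Omega^\infty\varepsilon_E$ is a retraction of the unit at the $j$-connective object $\Omega^\infty E$. So $\varepsilon_E$ is $(2j+1)$-connective, by (C2).
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{tierney}
For a category $\C$ the following conditions are equivalent. We then say that $\C$ is \emph{of braided type}.
\begin{enumerate}
\item $\C$ is pointed, exact and complete, it has finite colimits, and $\Dis(\C)$ is abelian.
\item $\C\simeq\Coalg_K(\A)$, where $\A$ is additive, exact and complete, and $K$ is a comonad which preserves $0$ and realisations and has a 2-connective counit.
\end{enumerate}
We can choose $(\A,K)$ so that the counit is $(2j+1)$-connective on $j$-connective objects, for all $j$. For any such choice there is an equivalence $\A\simeq\St(\C)$ which identifies the forgetful functor $\C\to\A$ with $\Sigma^\infty$.
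\end{thm}

\begin{proof}
{\it 1 $\Rightarrow$ 2.} This follows from Proposition \ref{stab} and Theorem \ref{duality}, and so does the additional property of the counit.

{\it 2 $\Rightarrow$ 1.} Let $L\dashv R$ be the forgetful and cofree functors. The ordinary category $\Dis(\A)$ is additive and exact, so it is abelian, and $\A$ is complete Mal'cev. By Proposition \ref{coalg}, $\C$ is complete and exact, and $\Dis(\C)\simeq\Dis(\A)$. The category $\A$ has finite coproducts and realisations, hence finite colimits, and $L$ creates them. Since $K0\simeq0$, the functor $L$ inverts the arrow from the initial object to the terminal object $R0$. So $\C$ is pointed.

{\it Uniqueness.} Assume the additional property. The functors $L$ and $R$ preserve $0$ and $k$-connective arrows, so they restrict to an adjunction between $\C_j$ and $\A_j$. Its counit is $(j+1)$-connective in $\A_j$. As $L\eta$ is a section of $\varepsilon L$ and $L$ reflects connectivity, its unit is $j$-connective in $\C_j$. So $R\colon\A_j^{\leq t}\to\C_j^{\leq t}$ is an equivalence for $j\geq t+1$, with inverse $\tau_tL$.

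The functor $R$ commutes with $\Omega$, so it induces a functor $\St(\A)\to\St(\C)$. This functor commutes with truncations, and we have just seen that it is an equivalence on $t$-truncated objects for each $t$. By completeness it is an equivalence. Finally $\Gp(\A)\simeq\A$, because $\A$ is additive. So $\Omega^\infty\colon\St(\A)\to\A$ is an equivalence, by Lemma \ref{loops}. We obtain an equivalence $\A\simeq\St(\C)$ which identifies $R$ with $\Omega^\infty$, and hence $L$ with $\Sigma^\infty$.
\end{proof}

\section{Examples}

\begin{quote}{\it
We apply the two theorems to simply connected objects and to algebraic theories, and we come back to dimension 2.}
\end{quote}

\subsection{Simply connected objects}

\begin{coro}\label{simply}
Let $\C$ be a pointed complete exact category with finite colimits. Then $\C_2$ is of braided type. If $\C$ is Mal'cev, then so is $\C_1$. On these categories, $\Sigma^\infty$ is comonadic, and it preserves and reflects $k$-connective arrows.
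\end{coro}

\begin{proof}
By Lemma \ref{loops}, $\Dis(\C_2)\simeq\Gp(\Gp(\Dis(\C)))$. This is the category of abelian groups in the ordinary exact category $\Dis(\C)$, so it is abelian. If $\C$ is Mal'cev, every group in $\Dis(\C)$ is already abelian \cite{BB}, and the same argument applies to $\C_1$. The last sentence follows from Propositions \ref{stab}, \ref{descent} and \ref{coalg}.
\end{proof}

For pointed spaces this is the theorem of Blomquist and Harper \cite{BH}. The connective algebras over a connective operad of spectra without constants form a complete Mal'cev category, by Lemma \ref{create}. For them it is the theorem of Ching and Harper \cite{CH2}, once topological Quillen homology is identified with stabilisation. (Both papers work with point-set models of coalgebras.) The corollary applies equally to the pointed objects of any Postnikov complete $\infty$-topos, and to the models of any pointed algebraic theory.

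\subsection{Varieties}\label{varieties}

Let $\T$ be a small category with finite coproducts. Let $\Mod(\T)$ be the category of functors from $\T^{\mathrm{op}}$ to spaces which preserve finite products. It has all colimits, and it is complete and exact by Lemma \ref{create}. Its discrete objects form an ordinary many-sorted variety $\mathcal{V}$, whose theory is the homotopy category $h\T$. The category $\Mod(h\T)$ is the homotopy theory of simplicial objects of $\mathcal{V}$ \cite[Section 5.5.9]{HTT}.

\begin{coro}\label{theories}
If $\mathcal{V}$ is a Mal'cev variety, then $\Mod(\T)$ is a thickening of $\Mod(h\T)$. It is thus the category of coalgebras for a comonad on $\Mod(h\T)$ which preserves realisations and has a 2-connective counit.
\end{coro}

\begin{proof}
Both categories are complete Mal'cev. The restriction $R\colon\Mod(h\T)\to\Mod(\T)$ preserves and reflects covers. It preserves sifted colimits, and it has a left adjoint which preserves representables. On a representable $P$, the unit is $P\to\pi_0P$, which is 1-connective. The representables generate $\Mod(\T)$ under sifted colimits, and these colimits preserve 1-connective arrows. So condition 1 of Theorem \ref{duality} holds.
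\end{proof}

A 2-dimensional variety is the $\Gpd$-category of groupoid-valued models of such a theory $\T$. It consists of the 1-truncated objects of $\Mod(\T)$. We can therefore describe the varieties in the two classes that Dupont asked about.

If the discrete objects form a semi-abelian variety $\mathcal{V}$, as they do for 2-groups, then the 2-dimensional variety consists of the 1-truncated objects in a category of coalgebras over the simplicial objects of $\mathcal{V}$ (Corollary \ref{theories}).

If the theory is pointed and $\mathcal{V}$ is abelian, then it consists of the 1-truncated objects in a category of coalgebras over an abelian $\infty$-category (Theorem \ref{tierney}). For the theory of finite wedges of 2-spheres, the abelian $\infty$-category is that of connective spectra, and the 1-truncated objects are the braided 2-groups \cite{JS}.

\begin{thebibliography}{99}

\bibitem{BP1} W. Balderrama and P. Pstr\k{a}gowski, \emph{Unstable synthetic deformations I: Malcev theories}, arXiv:2601.08802.

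\bibitem{BP2} W. Balderrama and P. Pstr\k{a}gowski, \emph{Unstable synthetic deformations II: Infinitesimal extensions}, arXiv:2601.08812.

\bibitem{Barr} M. Barr, \emph{Exact categories}, in Lecture Notes in Math. 236, Springer, 1971, 1--120.

\bibitem{BH} J. R. Blomquist and J. E. Harper, \emph{Suspension spectra and higher stabilization}, arXiv:1612.08623.

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Kluwer, 2004.

\bibitem{CKP} A. Carboni, G. M. Kelly and M. C. Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures 1 (1993).

\bibitem{CH1} M. Ching and J. E. Harper, \emph{Higher homotopy excision and Blakers--Massey theorems for structured ring spectra}, Adv. Math. 298 (2016).

\bibitem{CH2} M. Ching and J. E. Harper, \emph{Derived Koszul duality and TQ-homology completion of structured ring spectra}, Adv. Math. 341 (2019).

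\bibitem{Dundas} B. I. Dundas, \emph{Relative K-theory and topological cyclic homology}, Acta Math. 179 (1997).

\bibitem{Dupont} M. Dupont, \emph{Abelian categories in dimension 2}, PhD thesis, Universit\'e catholique de Louvain, 2008, arXiv:0809.1760.

\bibitem{Eldred} R. Eldred, \emph{Cosimplicial models for the limit of the Goodwillie tower}, arXiv:1108.0114.

\bibitem{EGV} T. Everaert, J. Goedecke and T. Van der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra 371 (2012).

\bibitem{FG} J. Francis and D. Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. 18 (2012).

\bibitem{Goodwillie} T. G. Goodwillie, \emph{Calculus II: Analytic functors}, K-Theory 5 (1992).

\bibitem{Heuts} G. Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, preprint, 2024.

\bibitem{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993).

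\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem{RV} E. Riehl and D. Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).

\bibitem{Schwede} S. Schwede, \emph{Stable homotopy of algebraic theories}, Topology 40 (2001), 1--41.

\bibitem{Stefanich} G. Stefanich, \emph{Derived $\infty$-categories as exact completions}, arXiv:2310.12925.

\end{thebibliography}

\end{document}
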